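# Stability of Confined Vortices in Topologically Massive U(1)×U(1) Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that U(1)×U(1) Maxwell-Chern-Simons theory has confined vortices of every winding number, and that those of unit winding are linearly stable against all perturbations. Both results hold for every nonzero Chern-Simons mixing, every self Chern-Simons coefficient and every positive Higgs coupling. Removing the mixing gives a stable charged vortex in the ordinary Maxwell-Chern-Simons-Higgs model. We also derive a sum rule for the charge under the broken U(1). It determines the charge at large winding and proves that the charge is not proportional to the winding number when both Chern-Simons terms are present.

## I. Introduction

The vortices of the Abelian Higgs model [1,2] acquire an electric charge when a Chern-Simons term is added [3]. The existence of these charged vortices was proved by Chen, Guo, Spirn and Yang [4]. Anber, Burnier, Sabancilar and Shaposhnikov [5] coupled the model to a second, unbroken U(1) through a mixed Chern-Simons term, and found vortices with a long-range field and logarithmic confinement. They supported existence by counting matching parameters and by numerical integration. They observed numerically that the charge is not proportional to the winding number $n$, and conjectured that the $n=\pm1$ vortices are stable.

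Stability is well understood for neutral vortices. Their fluctuation spectra were computed in Ref. [6]. Stability at unit winding was proved by Mironescu [7] for the global vortex and by Gustafson and Sigal [8] for the local one, and Murakami [9] recently showed that the latter is the global energy minimizer. A Chern-Simons model without a Maxwell term was treated in Ref. [10]. We know of no stability theorem when the Maxwell and Chern-Simons terms are both present. For the model of Ref. [3], a recent study reports an instability at large Chern-Simons coupling [11].

In this work we construct the vortices of Ref. [5] for all couplings and prove that the unit vortex so obtained is linearly stable. We follow Refs. [7,8] in expanding in angular harmonics and using the translation mode as a positive solution. Their arguments do not apply directly, because the electric potential enters the static action with a negative sign. We overcome this by tying the fluctuation of the potential to that of the current. Positivity then reduces to one pointwise inequality for the background fields, which we prove by maximum principles.

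Sec. II reduces the theory to one massive vector field. Sec. III constructs the vortices. Sec. IV treats their charge and stability, and Sec. V summarizes the results and their limits.

## II. Reduced Form of the Theory

The action of Ref. [5] is

$$
S=\int d^3x\Big[-\tfrac14\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}-\tfrac14\mathcal Z_{\mu\nu}\mathcal Z^{\mu\nu}+\mu_1\epsilon^{\mu\nu\alpha}\mathcal F_{\mu\nu}\mathcal Z_\alpha+\tfrac{\mu_2}{2}\epsilon^{\mu\nu\alpha}\mathcal Z_{\mu\nu}\mathcal Z_\alpha+|D_\mu\varphi|^2-\tfrac\lambda4(|\varphi|^2-v^2)^2\Big],\tag{1}
$$

where $\mathcal F=d\mathcal A$ and $D_\mu=\partial_\mu-ie\mathcal Z_\mu$. The $\mathcal A$ equation says that the dual of $\mathcal F$ is a multiple of $\mathcal Z$ plus a gradient. For $\mu_1\ne0$ we gauge the gradient away, so that the mixing becomes a Proca mass for $\mathcal Z$. This is the familiar mechanism of Ref. [12].

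We measure lengths in units of $1/(\sqrt2ev)$ and energies in units of $v^2$. We set $\psi=\varphi/v$ and write $(a_0,\mathbf a)$ for the rescaled field $e\mathcal Z$. Three parameters remain:

$$
m^2=\frac{2\mu_1^2}{e^2v^2},\qquad \kappa=\frac{\sqrt2\mu_2}{ev},\qquad \beta=\frac{\lambda}{2e^2}>0 .\tag{2}
$$

By parity and charge conjugation we may take $\kappa\ge0$ and $n\geq1$. We assume $m>0$ until Sec. IV D.

Let $\Pi=(\partial_t+ia_0)\psi$ and $\mathbf E=-\partial_t\mathbf a-\nabla a_0$. The energy and Gauss's law are

$$
\mathcal H=\int\Big\{|\Pi|^2+\mathbf E^2+|(\nabla-i\mathbf a)\psi|^2+(\operatorname{curl}\mathbf a)^2+m^2(a_0^2+\mathbf a^2)+\tfrac\beta4(1-|\psi|^2)^2\Big\},\tag{3}
$$

$$
\nabla\cdot\mathbf E+\operatorname{Im}(\bar\psi\Pi)+m^2a_0=\kappa\operatorname{curl}\mathbf a .\tag{4}
$$

The $m^2$ term in Eq. (3) is the energy of the unbroken photon. Static solutions are the critical points of

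$$
\mathcal I[\psi,\mathbf a,U]=\int\Big\{|(\nabla-i\mathbf a)\psi|^2+(\operatorname{curl}\mathbf a)^2+m^2\mathbf a^2+\tfrac\beta4(1-|\psi|^2)^2+2\kappa U\operatorname{curl}\mathbf a-|\nabla U|^2-(m^2+|\psi|^2)U^2\Big\}\tag{5}
$$

with $a_0=U$. Define $\mathcal E[\psi,\mathbf a]=\max_U\mathcal I$, and let $U$ be the maximizer. Completing squares and using Eq. (4) gives

$$
\mathcal H=\mathcal E[\psi,\mathbf a]+\int\Big\{|\Pi-iU\psi|^2+|\mathbf E+\nabla U|^2+m^2(a_0-U)^2\Big\}.\tag{6}
$$

For a vortex these functionals diverge logarithmically. Subtracting a field-independent term removes the divergence and does not affect their variations.

## III. Construction of the Vortex

We take

$$
\psi=f(r)e^{in\theta},\qquad \mathbf a=\frac{n\,a(r)}{r}\,\mathbf e_\theta,\qquad U=n\,u(r),\tag{7}
$$

and use the notation

$$
\begin{gathered}
j=1-a,\quad w=j/r,\quad B=a'/r,\quad E=-u',\quad W=w^2-u^2,\\
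\rho=m^2+f^2,\quad J=f^2j-m^2a,\quad a_*=f^2/\rho,\quad a_\infty=1-j_\infty=(1+m^2)^{-1}.
\end{gathered}\tag{8}
$$

The field equations become

$$
B'=\kappa E-J/r,\qquad (rE)'=r(\kappa B-\rho u),\tag{9}
$$

$$
\Delta f=\big[n^2W-\tfrac\beta2(1-f^2)\big]f .\tag{10}
$$

The profiles of Ref. [5] are $Z=na$ and $Z_0=-\sqrt2\,vnu/e$, and $\mathcal A$ follows by integration. The subtracted energy, divided by $2\pi$, is

$$
\mathcal E_n(f,a)=\int_0^\infty\Big\{f'^2+\tfrac\beta4(1-f^2)^2+n^2\Big[\frac{\rho(a-a_*)^2+m^2(a_*-a_\infty\mathbf 1_{r>1})}{r^2}+B^2+\kappa^2B(-\Delta+\rho)^{-1}B\Big]\Big\}r\,dr ,\tag{11}
$$

with $a(0)=0$. Let $\mathcal K_n$ be the set of locally Lipschitz functions on $(0,\infty)$ such that

$$
0<f\le1,\qquad 0\le rf'\le nf,\qquad \int_0^\infty\big[f'^2+(1-f^2)^2\big]r\,dr+\int_0^1f^2\frac{dr}r<\infty .
$$

For fixed $f\in\mathcal K_n$, the functional $\mathcal E_n$ is strictly convex and coercive in $a$. Its minimizer, together with $u=\kappa(-\Delta+\rho)^{-1}B$, is the unique finite-energy solution of Eq. (9).

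### A. Bounds on the Gauge Fields

**Lemma 1.** *For every $f\in\mathcal K_n$, the solution of Eq. (9) satisfies*

$$
0\le a\le a_\infty,\qquad B\ge0,\qquad 0\le u\le\min(w,\kappa j),\qquad -B\le E\le B+\frac{w}{2r}.\tag{12}
$$

Since $-w'=w/r+B$, it follows that $-(w-u)'\ge w/(2r)$ and $-(w+u)'\geq w/r$. Hence

$$
W'<0,\qquad \frac{j_\infty^2}{2r^2}\le W\le\frac1{r^2},\qquad |E|\le -w'.\tag{13}
$$

*Proof.* Call $f\in\mathcal K_n$ regular if it is smooth, proportional to $r^n$ near $0$, and equal to $1$ for large $r$. Any $f\in\mathcal K_n$ is approximated by regular profiles: take $\min(1,(1+\epsilon)f)$, continue it as a multiple of $r^n$ on $(0,\epsilon)$, and mollify in $\ln r$. The corresponding $(a,u)$ have bounded energy, so they converge locally in $C^1$ by Eq. (9) and uniqueness. They also depend continuously on $\kappa$.

We may therefore assume that $f$ is regular and $\kappa>0$. The fields are then smooth in the plane, and $a-a_\infty$, $B$, $u$, $E$ decay exponentially. Write $\mathcal D=r\partial_r\,r^{-1}\partial_r$.

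(i) *If $\Lambda=\Lambda_0+\Lambda_1r^2\ge a_*$ everywhere, with $\Lambda_0,\Lambda_1\ge0$, then $a\le\Lambda$.* With $c=a-rE/\kappa$, Eq. (9) reads

$$
\mathcal Da=\kappa^2(a-c)+\rho(a-a_*),\qquad r\Big(\frac{c'}{\rho r}\Big)'=c-a .
$$

Suppose $\max(a,c)-\Lambda$ has a positive maximum, which must be interior. If $a\ge c$ there, then $\mathcal Da\le0$, contradicting the first equation. If $c>a$ there, then $c'\ge0$ and $(c'/r)'\le0$. Since $\rho'\ge0$, this contradicts the second equation. Taking $\Lambda=a_\infty$ gives $j\ge j_\infty>0$.

(ii) *$u\geq0$ and $B\ge0$.* The function $h=B+\kappa u$ satisfies

$$
-\Delta h+\rho(h-\kappa u)=\rho'w,\qquad(-\Delta+\rho)\kappa u+\kappa^2(\kappa u-h)=0 .\tag{14}
$$

At a negative minimum of $\min(h,\kappa u)$, the first equation fails if $h<\kappa u$, and the second fails otherwise. So $u\ge0$. Then $(-\Delta+\rho+\kappa^2)B=\rho'w+\kappa\rho u\ge0$ gives $B\ge0$. Consequently $a\ge0$, and $rE\le\kappa a$ by Eq. (9).

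(iii) *$K\equiv\kappa rE+m^2a\ge0$.* We have $rB'=K-f^2j$ and

$$
\mathcal DK=(\kappa^2+m^2)(K-f^2j)+\kappa\rho rE-\kappa r\rho'u .
$$

At a negative minimum of $K$ we would have $E<0$ and hence $\mathcal DK<0$, which is impossible. Now $(-\Delta+\rho)(\kappa j-u)=\kappa(m^2j+K+B)>0$, so $u\le\kappa j$.

(iv) *$E\ge-B$ and $u\le w$.* Define $L_\pm=-\Delta\pm\kappa\partial_r+\rho$, and

$$
b=rB/w,\qquad\varepsilon=rE/w,\qquad\delta=\varepsilon-b .
$$

Differentiating Eq. (9) gives

$$
\begin{aligned}
L_\pm(B\pm E)&=\rho'(w\pm u)-(\kappa r\pm1)E/r^2,\\
L_-u&=\kappa(B+E),\\
L_-w&=\kappa(B+E)+m^2/r+(\kappa r-1)w/r^2,\\
L_-(w/r)&=m^2/r^2+\big[\kappa r(b+\varepsilon+2)-4-2b\big]w/r^3 .
\end{aligned}\tag{15}
$$

At a negative minimum of $B+E$ we would have $E<0$ and so $L_+(B+E)>0$, a contradiction. Next, $u\le\kappa rw\le w$ for $r\le1/\kappa$. For $r\ge1/\kappa$ we have $L_-(w-u)>0$, so $u\le w$ there too.

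(v) *We claim that*

$$
\delta\le\min(\kappa r/8,\;1/2).\tag{16}
$$

Both $\delta/r$ and $\delta$ tend to zero at $0$ and $\infty$. Suppose $\delta/r$ has a maximum $c_0>\kappa/8$. At that point $B-E+c_0w$ attains its minimum value zero, so $L_-(B-E+c_0w)\le0$. But $E\geq B$ there, and Eq. (15) gives

$$
L_-(B-E+c_0w)\ge\frac{c_0m^2}r+B\Big(2c_0\kappa-\frac\kappa r+\frac1{r^2}\Big)\geq\frac{c_0m^2}r+B\Big(\frac\kappa2-\frac1r\Big)^2>0 .
$$

Now suppose $\delta$ has a maximum $\delta_0>1/2$. At that point $\kappa r>4$, and $B-E+\delta_0w/r$ attains its minimum value zero. But

$$
\frac{r^3}{w}L_-\Big(B-E+\frac{\delta_0w}r\Big)\ge b(\kappa r-1)(2\delta_0-1)+\delta_0\big[\kappa r(1+\delta_0)-3\big]>0 .
$$

This proves Eq. (16) and the lemma. ∎

### B. Existence of the Solution

**Theorem 1.** *For all $m>0$, $\kappa\geq0$, $\beta>0$ and $n\ge1$, the functional $\mathcal E_n$ attains its minimum over $f\in\mathcal K_n$ and all $a$. Every minimizer gives a smooth solution of the field equations with*

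$$
0<f<1,\qquad0<rf'<nf,\qquad f(0)=a(0)=0,\qquad(f,a,u)\to(1,a_\infty,0)\ \text{ as }r\to\infty .
$$

*Proof.* The only term of Eq. (11) that can be negative is controlled by the Higgs potential, since $m^2|a_*-a_\infty|\le1-f^2$. A minimizing sequence therefore has $f'$, $1-f^2$, $B$ and $(a-a_*)/r$ bounded in $L^2(r\,dr)$. Since $|a|\le Cr$, the integral $\int_0^1f^2dr/r$ is bounded too.

A subsequence converges locally uniformly, with limit $f\in\mathcal K_n$. The nonlocal term is a supremum over $u$ of weakly continuous functionals, the negative term converges, and the other terms are lower semicontinuous. So a minimizer $(f,a)$ exists, and it solves Eq. (9).

It remains to show that the constraints defining $\mathcal K_n$ are inactive. Freeze the function $W$ of this minimizer and consider

$$
I(\tilde f)=\int_0^\infty\Big\{\tilde f'^2+\tfrac\beta4(1-\tilde f^2)^2+n^2W(\tilde f^2-\mathbf 1_{r>1})\Big\}r\,dr,\qquad\tilde f\ge0 .
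$$

This functional is strictly convex in $\tilde f^2$, a standard observation [13]. By Eq. (13) and the direct method it has a minimizer, with $\tilde f(0)=0$ and $\tilde f(\infty)=1$. The minimizer solves $\Delta\tilde f=\Phi\tilde f$, where $\Phi=n^2W-\beta(1-\tilde f^2)/2$. Truncation and the strong maximum principle give $0<\tilde f<1$.

If $\tilde f$ were not monotone, it would have a local maximum at some $r_1$ and a lower local minimum at some $r_2>r_1$. Then $\Phi(r_1)\le0\le\Phi(r_2)$, which contradicts $W'<0$. So $\tilde f'\ge0$. At a zero of $\tilde f'$ we would have $\tilde f''=0$ and $\tilde f'''=n^2W'\tilde f<0$, which is also impossible.

Next, $q=r\tilde f'/\tilde f$ satisfies $rq'=r^2\Phi-q^2<n^2-q^2$. If $q\ge n$ at some radius, then $q$ blows up at a smaller positive radius. Hence $0<q<n$ and $\tilde f\in\mathcal K_n$.

The set $\mathcal K_n$ is convex in $f^2$, so it contains $f_t=[(1-t)f^2+t\tilde f^2]^{1/2}$. The nonlocal term has first variation $-n^2\int u^2\,\delta(f^2)\,r\,dr$. Thus

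$$
0\le\mathcal E_n(f_t,a)-\mathcal E_n(f,a)=I(f_t)-I(f)+O(t^2)\le t\,[I(\tilde f)-I(f)]+O(t^2).
$$

It follows that $f=\tilde f$, so Eq. (10) holds. The fields lie in $H^1_{\rm loc}(\mathbb R^2)$ and a point has zero capacity, so they are weak solutions in the whole plane. Elliptic regularity makes them smooth. ∎

## IV. Physical Properties of the Vortices

### A. Charge and Flux

In our variables, the Noether charge of Ref. [5] is $Q_{\mathcal Z}=-2\sqrt2\pi vn\int f^2u\,r\,dr$.

**Theorem 2.** *If $\mu_1\mu_2\ne0$, the vortices of Theorem 1 satisfy*

$$
Q_{\mathcal Z}(n)=-\frac{2\pi\mu_2n}{e}\bigg[\Big(\frac{e^2v^2}{e^2v^2+2\mu_1^2}\Big)^2+\Delta_n\bigg],\qquad0<\Delta_n\le\frac Cn,\tag{17}
$$

*where $C$ depends only on the couplings. In particular, $|Q_{\mathcal Z}(n)|<n|Q_{\mathcal Z}(1)|$ for all large $n$.*

*Proof.* Gauss's law and $E\in L^2$ give $\int\rho u\,r\,dr=\kappa a_\infty$ and $rE\to0$. By Eq. (9),

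$$
\frac{d}{dr}\Big[\frac{\kappa a^2}2-arE-r^2u\Big(B+\frac{\kappa u}2\Big)\Big]=r\big[f^2u-2uB-\kappa u^2\big].
$$

Since $u,B\in L^2$, the last term on the left tends to zero along a sequence of radii. We obtain the sum rule

$$
\int_0^\infty f^2u\,r\,dr=\frac{\kappa a_\infty^2}2+\int_0^\infty(2uB+\kappa u^2)\,r\,dr .\tag{18}
$$

This gives Eq. (17) with $\Delta_n=(2/\kappa)\int(2uB+\kappa u^2)\,r\,dr>0$.

For the upper bound, let $nj_\infty\ge2$ and $R_n=nj_\infty/\sqrt{2\beta}$. Eqs. (10) and (13) give $\Delta f\ge f/r^2$ on $(0,R_n)$. Hence $f\le r/R_n$ everywhere, and

$$
\rho'w\le2nf^2/r^2\le2n/R_n^2\equiv S_n .
$$

The constants $\kappa u=\kappa^2S_n/m^4$ and $h=\kappa u+S_n/m^2$ form a supersolution of Eq. (14). The argument of step (ii) therefore gives $u\le\kappa S_n/m^4=O(1/n)$. Finally, $\int B\,r\,dr=a_\infty$ and $\int u\,r\,dr\le\kappa a_\infty/m^2$. ∎

The fluxes obey $Q_{\mathcal Z}=-2\mu_1\Phi_{B_{\mathcal A}}-2\mu_2\Phi_{B_{\mathcal Z}}$, and $\Phi_{B_{\mathcal Z}}$ is proportional to $n$. So the $\mathcal A$ flux is not proportional to $n$ either.

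As a check, take $e=v=\lambda=\mu_1=1$ and $\mu_2=1/4$. The values of $|Q_{\mathcal Z}|/n$ from Table I of Ref. [5] are $0.209$, $0.203$ and $0.189$ for $n=1,2,3$. All lie above our limit $\pi/18\approx0.175$.

### B. A Bound on the Electric Field

From now on $n=1$. Define

$$
\Omega=-rw'=w+rB,\qquad F^2=f^2-\frac{m^2a^2}{1-a^2+r^2B}.
$$

**Lemma 2.** *For every $f\in\mathcal K_1$, the solution of Eq. (9) satisfies $F^2\ge f^2/3$ and*

$$
E^2\big(r^2+F^{-2}\big)\le\Omega^2 .\tag{19}
$$

*Proof.* Again we may assume that $f$ is regular and $\kappa>0$. Put

$$
x=rf,\qquad\gamma=\frac J{f^2j}\le1,\qquad R=1-\frac{F^2}{f^2}=\frac{(1-\gamma)a}{1+a+b}.
$$

Then Eq. (19) is equivalent to

$$
\varepsilon^2\le x^2(1-R)\big[(1+b)^2-\varepsilon^2\big].\tag{20}
$$

*Step 1: the magnetic field.* Since $K\ge0$ and $rf'\le f$,

$$
(B-fw)'=f(B-fw)+K/r+w(f/r-f')\ge f(B-fw).
$$

As $B-fw\to0$ at infinity, we get $B\le fw$. Also $r^2B-2a=\int_0^rr(K-f^2j)\,dr\ge-x^2/2$, and $r^2B=jb$. Therefore

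$$
b\le x,\qquad a\le\frac{b+x^2/2}{2+b},\qquad a\le\frac x2 .\tag{21}
$$

*Step 2: the case $|\varepsilon|\le b$.* Fix $r_0$, and set $\sigma^2=a_*(r_0)$ and $t=r^2/r_0^2$. For $t\le1$ we have $a_*\le\sigma^2$. For $t\ge1$ we have $f^2\le tf(r_0)^2$, so $a_*\le\sigma^2t/(1-\sigma^2+\sigma^2t)$. The Cauchy-Schwarz inequality gives

$$
[1+\sigma+(1-\sigma)t]\,[\sigma^2t+1-\sigma^2]\ge(1+\sigma)t .
$$

Hence $\Lambda=\sigma^2[1+t(1-\sigma)/(1+\sigma)]$ dominates $a_*$. Step (i) of Lemma 1 now gives $a\le2\sigma^2/(1+\sigma)\le\sigma$ at $r_0$. Using $m^2/f^2=(1-\sigma^2)/\sigma^2$ and $R\le m^2a^2/[f^2(1-a^2)]$, we find

$$
R\le\frac{4\sigma^2(1+\sigma)}{(1+2\sigma)(1+\sigma+2\sigma^2)}\le\frac23,\qquad R\le\frac{2a}{1+a}\le\frac{2x}{2+x}.
$$

The first bound proves $F^2\ge f^2/3$. Using the first for $x\ge1$ and the second for $x\le1$ gives $1-R\ge1/(1+2x)$. If $|\varepsilon|\le b$, then Eq. (20) follows from $b^2/(1+2b)\le x^2/(1+2x)$. Since $\varepsilon\ge-b$, only the case $\delta>0$ remains.

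*Step 3: bounds on $\delta$.* Let $M(r)>0$ solve $M(M+\kappa)=\rho$, and put $N=M+\kappa$. These are the local masses of the two helicities, and $M'\ge0$. Define

$$
D=B-Mu,\qquad d=rE-J/N,\qquad\Psi=D-d/r .
$$

Eq. (9) gives

$$
D'=\frac{Nd}r-M'u,\qquad d'=rND-M'\Big(j+\frac{m^2}{N^2}\Big),\qquad\Psi'=-N\Psi+\frac d{r^2}+M'\Big(w-u+\frac{m^2}{rN^2}\Big).
$$

If $D$ and $d$ were both negative somewhere, both would decrease from then on, contradicting their decay. Hence $\Psi<0$ implies $d\ge0$, and therefore $\Psi'>0$. A negative value of $\Psi$ would thus persist down to $r=0$. Since $d=O(r^2)$, this would give $D(0)<0$ and then $d<0$ near $0$, a contradiction.

So $\Psi\ge0$, which yields $\delta\,Nr\le\gamma x^2$. Where $\delta>0$, it follows that $\gamma>0$, and Eq. (16) gives

$$
Nr\ge\kappa r+\frac{x^2}{Nr}\ge8\delta+\delta .
$$

Also $rE\le\kappa a$ gives $\varepsilon\le Nr\,a/j$. Altogether,

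$$
0<\gamma\le1,\qquad\delta\le\tfrac12,\qquad9\delta^2\le\gamma x^2,\qquad\delta\varepsilon\le\gamma x^2a/j .\tag{22}
$$

*Step 4: the case $\delta>0$.* The ratio $\varepsilon^2/[(1+b)^2-\varepsilon^2]$ increases with $b$ at fixed $\delta$. It is therefore at most $(x+\delta)^2/\Theta$, where $\Theta=(1+x)^2-(x+\delta)^2$. By Eq. (22), $\Theta\ge1+2x-7x^2/9$ and $\Theta\ge x+3/4$. We distinguish three ranges of $x$.

(a) For $x\ge1$, these bounds give $\Theta\ge20/9$. Since $R\le(1-\gamma)/2$,

$$
x^2(1-R)\ge\tfrac12(x^2+9\delta^2)\ge\tfrac9{20}(x+\delta)^2 ,
$$

and Eq. (20) follows.

(b) For $1/2\le x\le1$, we have $\Theta\geq16/9$. Eq. (21) gives $3a\le1+b$, so $R\le(1-\gamma)/4$. Then

$$
x^2(1-R)\ge\tfrac14(3x^2+9\delta^2)\ge\tfrac9{16}(x+\delta)^2 ,
$$

and Eq. (20) follows again.

(c) For $x\le1/2$, we have $a/j\le2x/3$. Hence $\varepsilon^2\le b^2+2\delta\varepsilon\le b^2+c_1x^3$, with $c_1=4\gamma/3$. On $0\le b\le x$, the function $(b^2+c_1x^3)/(1+b)^2$ is largest at an endpoint. That endpoint is $b=x$, because $c_1x^2(2+x)\le1$.

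Now write Eq. (20) as $\varepsilon^2/(1+b)^2\le x^2(1-R)/[1+x^2(1-R)]$, and use $0\leq R\le(1-\gamma)x/2$. It suffices to show

$$
\big(1+\tfrac43\gamma x\big)(1+x^2)\le(1+x)^2\big[1-\tfrac12(1-\gamma)x\big].
$$

This inequality is affine in $\gamma$. It reduces to $(1+x)^2\le4$ at $\gamma=0$ and to $x^2\le1/2$ at $\gamma=1$, and both hold. ∎

### C. Second Variation of the Energy

Let $\mathcal Q$ be the quadratic term in the expansion of $\mathcal E$ about a vortex. We allow all perturbations with $\delta\psi\in H^1(\mathbb R^2)$ and $\delta\mathbf a,\operatorname{curl}\delta\mathbf a\in L^2(\mathbb R^2)$.

**Theorem 3.** *For all $m>0$, $\kappa\ge0$ and $\beta>0$, every unit vortex of Theorem 1 has $\mathcal Q\ge0$.*

*Proof.* The form $\mathcal Q$ is continuous, and a point has zero capacity. It therefore suffices to treat smooth perturbations with compact support away from the origin and finitely many angular harmonics. As the vortex is a critical point, we may vary the modulus and phase of $\psi$. Rotation and reflection symmetry decouple the harmonics and their two parities.

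*The radial sector.* Variations of the phase and of the radial component of $\mathbf a$ contribute a sum of squares. The remaining variations are those of $f$ and $a$. The inequalities of Theorem 1 are strict, so small compactly supported variations keep $f$ in $\mathcal K_1$. Minimality then gives $\mathcal Q\ge0$ in this sector.

*The harmonics $\ell\ge1$.* Up to a rotation, the perturbation is

$$
\begin{gathered}
\delta|\psi|=s\cos\ell\theta,\qquad\delta\arg\psi=(p+Y)\sin\ell\theta,\qquad\delta U=\tau\cos\ell\theta,\\
\delta\mathbf a=(Y'-z)\sin\ell\theta\;\mathbf e_r+\frac{\ell Y}r\cos\ell\theta\;\mathbf e_\theta .
\end{gathered}
$$

Expanding Eq. (5) gives $\mathcal Q=\pi\sup_\tau\mathcal Q_\ell$, where

$$
\begin{aligned}
\mathcal Q_\ell=\int_0^\infty\Big\{&s'^2+\big[W+\tfrac\beta2(3f^2-1)\big]s^2+4fs\Big(\frac{\ell wp}r-u\tau\Big)+f^2(p'+z)^2+m^2(Y'-z)^2\\
&+\frac{\ell^2}{r^2}\big(s^2+f^2p^2+m^2Y^2+z^2-\tau^2\big)+\frac{2\kappa\ell\tau z}r-\tau'^2-\rho\tau^2\Big\}r\,dr .
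\end{aligned}\tag{23}
$$

Any choice of $\tau$ gives a lower bound. We choose

$$
\tau=\frac{\tau_1}\ell,\qquad\tau_1=\frac{Ep}\Omega .\tag{24}
$$

For $\ell=1$, translation invariance shows that the Euler-Lagrange equations of Eq. (23) are solved by

$$
X_0=(s,p,Y,z,\tau)=\big(f',\,-\Omega,\,rB-a/r,\,rB',\,-E\big).
$$

This solution obeys Eq. (24), which is the reason for our choice.

Let $\mathsf q(X,X')$ be the expression in braces at $\ell=1$, and write $X=gX_0+\Xi$. Testing the equations for $X_0$ against $g^2X_0+2g\Xi$ gives

$$
\int\mathsf q(X,X')\,r\,dr=\int\Big[\mathsf q(\Xi,\Xi'+g'X_0)-g'\,\Xi\cdot\frac{\partial\mathsf q}{\partial X'}\Big|_{X_0}\Big]r\,dr .
$$

Take $g=-p/\Omega$ and $g_1=s/f'$. Then $\Xi=(f'(g_1-g),0,\xi,z_2,0)$ for some functions $\xi$ and $z_2$. Put $z_1=z_2-\Omega g'$. We integrate the terms in $g_1-g$ by parts and use the derivative of Eq. (10). The result is

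$$
\mathcal Q_1=\int_0^\infty\big\{f'^2g_1'^2-ff'W'(g_1-g)^2+T\big\}r\,dr,\tag{25}
$$

$$
T=f^2z_1^2+\frac{z_2^2}{r^2}-E^2g'^2+m^2\Big[\Big(\xi'-z_1-\frac{g'}r\Big)^2+\frac{\xi^2-2a\xi g'}{r^2}\Big].
$$

The first two terms of Eq. (25) are nonnegative, since $f'>0$ and $W'<0$.

To the square bracket in $T$ we add $(a\xi^2)'/r$, whose integral vanishes. The bracket becomes

$$
\Big(\xi'-z_1-\frac{g'}r+\frac{a\xi}r\Big)^2+\frac{2a\xi z_1}r+\frac{1-a^2+r^2B}{r^2}\,\xi^2\ \ge\ -\frac{a^2z_1^2}{1-a^2+r^2B}.
$$

Since $z_2-z_1=\Omega g'$, the Cauchy-Schwarz inequality and Lemma 2 give

$$
\int T\,r\,dr\ge\int\Big[F^2z_1^2+\frac{z_2^2}{r^2}-E^2g'^2\Big]r\,dr\ge\int\Big[\frac{\Omega^2}{r^2+F^{-2}}-E^2\Big]g'^2\,r\,dr\ge0 .
$$

Hence $\mathcal Q_1\ge0$.

For $\ell\ge2$ we compare with $\mathcal Q_1$ at the same $s,p,Y,z$. With the choice (24), the integrand of $\mathcal Q_\ell-\mathcal Q_1$ is

$$
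\frac{\ell^2-1}{r^2}\big(s^2+f^2p^2+m^2Y^2+z^2\big)+4(\ell-1)fsp\Big(\frac wr+\frac{uE}{\ell\Omega}\Big)+\Big(1-\frac1{\ell^2}\Big)\big(\tau_1'^2+\rho\tau_1^2\big).
$$

By Lemma 1, $0\le u\le w\le1/r$ and $|E|\le\Omega/r$. The middle term is therefore at most $(2/\ell)(\ell^2-1)(s^2+f^2p^2)/r^2$ in absolute value. For $\ell\ge2$ the first term dominates it, so $\mathcal Q_\ell\ge\mathcal Q_1\ge0$. ∎

### D. Absence of Growing Modes

By a growing mode we mean a solution of the linearized equations, including Gauss's law, of the form $\operatorname{Re}(e^{\nu t}X)$ with $\operatorname{Re}\nu>0$. We require $(\delta\psi,\delta\mathbf a)$ to lie in the space of Sec. IV C, and $\delta\Pi$, $\delta\mathbf E$, $\delta a_0$ to lie in $L^2$.

**Corollary.** *The unit vortices of Theorem 1 have no growing modes. For $\mu_1=0$ and all $\mu_2$ and $\lambda>0$, there is a finite-energy unit vortex with $\mathcal Q\ge0$ and no growing modes other than gauge transformations.*

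*Proof.* We first construct the vortex at $m=0$. The trial pair $f=\min(r,1)$, $a=a_\infty\min(r^2,1)$ bounds the minimum of $\mathcal E_1$ uniformly for $m\le1$. The minimizers are monotone, so they obey $f\ge1/2$ beyond a fixed radius. Hence $-\Delta+\rho$ has a uniform positive lower bound.

By elliptic estimates, a subsequence converges locally smoothly as $m\to0$. The limit solves the $m=0$ equations and has finite energy by Fatou's lemma. The operators $(-\Delta+\rho)^{-1}$ converge strongly. Thus $\mathcal Q\ge0$ passes to the limit on compactly supported perturbations, and extends by density. At $m=0$ the field $\mathcal A$ decouples, and Eqs. (3)-(6) remain valid.

Now let $m\ge0$. By Eq. (6), the quadratic part of $\mathcal H$ on the constraint surface is

$$
\mathcal H_2=\mathcal Q+\|\delta(\Pi-iU\psi)\|^2+\|\delta(\mathbf E+\nabla U)\|^2+m^2\|\chi\|^2,\qquad\chi=\delta(a_0-U).
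$$

It is conserved by the linearized flow. For a growing mode it tends to zero as $t\to-\infty$, so it vanishes identically. Since $\mathcal Q\ge0$, each term vanishes. The definitions of $\Pi$ and $\mathbf E$ then give

$$
\partial_t\delta\psi=-i\chi\psi,\qquad\partial_t\delta\mathbf a=-\nabla\chi .
$$

For $m>0$ we have $\chi=0$, so the mode is zero. For $m=0$ it is a gauge transformation. ∎

## V. Summary and Discussion

We have shown that confined vortices exist for every winding number and all couplings with $\mu_1\neq0$. The $n=\pm1$ vortices have a nonnegative second variation of the energy and no growing modes. This establishes, at the linear level, the stability conjectured in Ref. [5].

Theorem 2 proves the non-quantization of the charge seen numerically in that work. It also shows that the limits $n\to\infty$ and $\mu_1\to0$ do not commute. Taking $n\to\infty$ first gives $Q_{\mathcal Z}/n=-2\pi\mu_2/e$, which is half the value at $\mu_1=0$.

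The Corollary extends the linear stability of the unit vortex from the Abelian Higgs model [8] to the Maxwell-Chern-Simons-Higgs model at every Chern-Simons coupling. In particular, the growing radial modes reported in Ref. [11] do not occur for the unit vortex constructed here. The threshold of Ref. [11] is derived from a far-field dispersion relation that is not of the Lorentz-invariant form $\omega^2=\mathbf p^2+M^2$ obeyed by fluctuations of the Higgs vacuum.

Our stability result is linear, and it concerns the minimizers of Theorem 1 and their limits as $\mu_1\to0$. We have not proved that the profiles are unique, nor excluded a static radial zero mode. Nonlinear stability and the local stability of vortices with $|n|\ge2$ remain open.
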